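\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\begin{center}
{\Large\textbf{Greedy sequences are optimal in every Wasserstein metric}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
On a compact Riemannian manifold, start from any finite set and repeatedly add a point at which the Green potential of the existing points is smallest. We prove that the empirical measures of such a sequence approach the volume measure at the best possible rate in $W_p$, for every $1\le p\le\infty$ and in every dimension $d$. The rate is $N^{-1/d}$ if $d\ge2$. If $d=1$, it is $\sqrt{\log N}/N$ for finite $p$ and $(\log N)/N$ for $p=\infty$. This settles the cases $d=1,2$ left open by Brown and Steinerberger, and shows that Kritzinger's greedy sequence has optimal discrepancy. The proofs rest on an approximate subharmonicity of the potential, obtained by running the sequence backwards in time. As an application, Leja points on the sphere have logarithmic energy within $O(N)$ of the minimum.
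\end{abstract}

\tableofcontents

\section{Introduction}

Edrei \cite{ED} and Leja \cite{LJ} introduced the procedure of placing points one at a time, each where the potential of its predecessors is smallest. It has since been used for polynomial interpolation, for energy minimization \cite{LS,BMMS} and, under the name of herding, in machine learning \cite{WE}. The rule uses no arithmetic or algebraic structure. Nevertheless, in experiments the resulting sequences are as evenly distributed as the best number theoretic constructions \cite{S1,BS,KR,CL}. Our aim is to prove this for the Green kernel of a compact manifold, with evenness measured by the Wasserstein metric $W_p$.

We first recall what is known. Let $\nu_N$ be the empirical measure of the first $N$ points. Brown and Steinerberger \cite{BS} combined an energy estimate with a smoothing inequality (see also \cite{S3}) and obtained
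\begin{equation}\label{known}
W_2(\nu_N,\Vol)\ll\left\{\begin{array}{ll}N^{-1/2}&\textrm{if }d=1,\\ N^{-1/2}(\log N)^{1/2}&\textrm{if }d=2,\\ N^{-1/d}&\textrm{if }d\ge3.\end{array}\right.
\end{equation}
This is sharp for $d\ge3$, and they raised the problem of finding the truth in low dimensions. All three rates are those of independent random points; for $d=2$ see \cite{AKT,AGGT}. On the circle, a greedy sequence started from a single point is of van der Corput type \cite{PA}, but this structure is lost for general initial sets. Kritzinger \cite{KR} studied the closely related greedy minimization of the $L^2$ discrepancy on $[0,1]$. Computations \cite{KR,S2,CL} led to the conjecture that it produces a low-discrepancy sequence. The strongest result in that direction we know of is an estimate of Steinerberger \cite{S2} that passes the square root barrier for infinitely many $N$.

Borda and Cuenin \cite{BC} recently proved smoothing inequalities for $W_p$ with $p>2$, including $p=\infty$ on tori and spheres, and deduced that spherical designs are optimal for all finite $p$. Applications to arithmetic point sets appear in \cite{BG}. These inequalities need more information on the Fourier coefficients than the weighted $\ell^2$ bound that the energy of a greedy sequence supplies.

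In this paper we show that greedy sequences attain the optimal order in $W_p$ for all $1\le p\le\infty$ and all $d\ge1$. To our knowledge, only the case $d\ge3$, $p\le2$ was known for general initial sets. The case $p=\infty$, $d\ge2$ says that for every $N$, the manifold can be divided into $N$ parts of equal volume, the $j$th of which lies within distance $O(N^{-1/d})$ of the $j$th point.

The proof of \eqref{known} only uses that the potential is nonpositive at each new point. We use that it is \emph{minimal} there, and deduce that the potential is almost convex if $d=1$ and almost subharmonic if $d\ge2$. To this end we follow a test function backwards in time and modify it whenever a point of the sequence falls in its support. Andrievskii and Nazarov \cite{AN} used a backward argument with a changing reference point to bound Lebesgue constants of Leja points on the real line. Our bookkeeping borrows from the analysis of gradient descent for strongly convex functions \cite{HAK,SZ}. For $d\ge2$, a blow-up argument in the manner of Simon \cite{SI} then gives a H\"older estimate for the potential. That bounds on a potential or its gradient control $W_\infty$ is a principle of Sodin and Tsirelson \cite{ST}; we use it in the form given in \cite{BC}. Section \ref{results} states the results, Section \ref{approach} contains the main lemmas, and Section \ref{proofs} completes the proofs.

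We close the introduction with our notation. Let $M$ be a compact, connected, smooth Riemannian manifold of dimension $d\ge1$ without boundary, with geodesic distance $\rho$ and open balls $B(y,r)$. We scale the metric so that the volume measure $\Vol$ has mass $1$. Integrals and norms refer to $\Vol$ unless another measure is shown. For probability measures $\mu,\nu$ and $1\le p\le\infty$, the distance $W_p(\mu,\nu)$ is the infimum of $\|\rho\|_{L^p(\vartheta)}$ over all couplings $\vartheta$ of $\mu$ and $\nu$. It is nondecreasing in $p$.

We write $P_\tau$ both for the heat semigroup and for its kernel, and set
\[ G_t(x,y)=\int_t^\infty(P_\tau(x,y)-1)\dd\tau,\qquad G=G_0. \]
Thus $G$ is the Green function: $-\Delta G(\cdot,y)=\delta_y-1$ and $\int G(\cdot,y)=0$. For $t>0$ the kernel $G_t$ is positive semidefinite, and $G\ge G_t-t$. Given a sequence $x_1,x_2,\ldots$ in $M$, let
\[ \mu_n=\sum_{j=1}^n\delta_{x_j},\qquad\nu_n=\frac{\mu_n}{n},\qquad U_n=\sum_{j=1}^nG(\cdot,x_j), \]
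so that $\Delta U_n=n-\mu_n$. The sequence is \emph{greedy with $n_0$ initial points} if
\[ U_n(x_{n+1})=\min_MU_n\qquad\textrm{for all }n\ge n_0. \]
The points $x_1,\ldots,x_{n_0}$, where $n_0\ge1$, are arbitrary, and ties may be broken in any way. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $M$, on $n_0$ and on their subscripts.

\section{Main results}\label{results}

\subsection{Greedy sequences on the circle and the interval}

On $\mathbb R/\mathbb Z$ we have $G(x,y)=\frac12B_2(\{x-y\})$, where $B_2$ is the second Bernoulli polynomial. For points in $[0,1]$, let
\[ D_N(x)=\#\{j\le N:x_j\le x\}-Nx,\qquad x\in[0,1]. \]

\begin{thm}\label{circle}
Every greedy sequence on $\mathbb R/\mathbb Z$ satisfies $\|D_N\|_\infty\le C\log N$ for $N\ge2$. Moreover, for all $1\le p<\infty$,
\[ W_p(\nu_N,\Vol)\le C_p\frac{\sqrt{\log N}}{N}\qquad\textrm{and}\qquad W_\infty(\nu_N,\Vol)\le C\frac{\log N}{N}. \]
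\end{thm}

The next theorem concerns Kritzinger's sequence. On $[0,1]$ we have $W_p(\nu_N,\Vol)=\|D_N\|_p/N$, see \cite{GR}, so this sequence also minimizes $W_2$ at each step.

\begin{thm}\label{interval}
Let $x_1,x_2,\ldots\in[0,1]$. Assume that for every $n\ge n_0$, the point $x_{n+1}$ minimizes $\|D_{n+1}\|_2$ given $x_1,\ldots,x_n$. Then for all $N\ge2$ and $1\le p<\infty$,
\[ \|D_N\|_p\le C_p\sqrt{\log N}\qquad\textrm{and}\qquad\|D_N\|_\infty\le C\log N. \]
\end{thm}

All these orders are best possible: every infinite sequence satisfies the reverse inequalities, with smaller constants, for infinitely many $N$. For $\|D_N\|_\infty$ this is Schmidt's theorem \cite{SC}. For the other quantities see Graham \cite{GR}.

\subsection{Greedy sequences on compact Riemannian manifolds}

\begin{thm}\label{manifold}
Let $d\ge2$. Every greedy sequence on $M$ satisfies
\[ W_\infty(\nu_N,\Vol)\le CN^{-1/d}\qquad\textrm{for all }N\ge1. \]
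Moreover, $\rho(x_i,x_j)\ge cN^{-1/d}$ whenever $i<j\le N$ and $j>n_0$.
\end{thm}

The same bound follows for every $W_p$. It is optimal for every $N$. Indeed, $N$ balls of radius $cN^{-1/d}$ cover at most half of the volume, so every probability measure on $N$ points is at $W_1$ distance at least $cN^{-1/d}/2$ from $\Vol$. Theorem \ref{manifold} also shows that the covering radius and the separation of a greedy sequence are both of optimal order.

We derive Theorem \ref{manifold} from a regularity estimate for the potential, smoothed at the scale of the spacing between the points.

\begin{thm}\label{holder}
Let $d\ge2$. There exists $\alpha_0=\alpha_0(d)>0$ such that the following holds for every greedy sequence on $M$. Let $N\ge1$, $s=N^{-1/d}$ and $u=P_{s^2}U_N$. For all $0<\alpha\le\alpha_0$ and $y,z\in M$,
\[ |u(y)-u(z)|\le C_\alpha N^{1-2/d}\left(\frac{\rho(y,z)}{s}\right)^\alpha. \]
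Moreover, $\|\nabla u\|_\infty\le CN^{1-1/d}$.
\end{thm}

The constants in Theorems \ref{manifold} and \ref{holder} come from a compactness argument and are not explicit.

\subsection{An application to Leja points}

\begin{cor}\label{energy}
Let $d=2$. A greedy sequence with distinct initial points satisfies
\[ \sum_{\substack{i,j\le N\\ i\ne j}}G(x_i,x_j)=-\frac{N\log N}{4\pi}+O(N), \]
where the implied constant may depend on the initial points. This is within $O(N)$ of the minimum over all $N$-point configurations.
\end{cor}

\begin{proof}
Let $t=1/N$. For any $N$ points and $u=P_tU_N$, we have
\[ \sum_{i\ne j}G(x_i,x_j)=\|\nabla u\|_2^2-\sum_iG_{2t}(x_i,x_i)+\sum_{i\ne j}\int_0^{2t}P_\tau(x_i,x_j)\dd\tau-2tN(N-1). \]
Since $P_\tau(x,x)=1/(4\pi\tau)+O(1)$, we have $G_{2t}(x,x)=(\log N)/(4\pi)+O(1)$. The first and third terms are nonnegative, which gives the lower bound for all configurations. For a greedy sequence the first term is $O(N)$ by Theorem \ref{holder}. The third is $O(N)$ by the separation in Theorem \ref{manifold} and the Gaussian bound \eqref{heat} below.
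\end{proof}

On $\mathbb S^2$, the Green function is an affine function of $\log|x-y|$. Greedy sequences are therefore the Leja sequences, in which each new point maximizes the product of its distances to the earlier ones. On the unit sphere, Corollary \ref{energy} reads
\[ \sum_{i\ne j}\log\frac1{|x_i-x_j|}=\left(\frac12-\log2\right)N^2-\frac12N\log N+O(N). \]

\section{Approach}\label{approach}

\subsection{Dual Sobolev norms}

Let $1<p\le\infty$ and $1/p+1/q=1$. For a signed measure $\gamma$ of total mass zero, let $\|\gamma\|_{\dot H_{-1}^p}$ be the supremum of $|\int f\dd\gamma|$ over Lipschitz functions with $\|\nabla f\|_q\le1$. We need two special cases of \cite[Lemma 13]{BC}, which builds on work of Ledoux \cite{LE}.

\begin{lem}\label{ledoux}
Let $\nu$ be a probability measure on $M$. For $1<p<\infty$, we have $W_p(\nu,\Vol)\le p\|\nu-\Vol\|_{\dot H_{-1}^p}$. If $\nu\ge\delta\Vol$ with some $0<\delta<1$, then
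\[ W_\infty(\nu,\Vol)\le\frac{\log(1/\delta)}{1-\delta}\|\nu-\Vol\|_{\dot H_{-1}^\infty}. \]
\end{lem}

Our task is thus to bound the gradient of the potential.

\subsection{Approximate convexity}

By the potential of a finite family of points $y_k\in\mathbb R/\mathbb Z$ we mean $\sum_kG(\cdot,y_k)$, viewed as a periodic function on $\mathbb R$. For $a\le y\le b$, let $e(V;a,y,b)$ be $V(y)$ minus the value at $y$ of the chord of $V$ over $[a,b]$.

\begin{lem}\label{convex}
Let $V_0$ be the potential of $k_0$ points. Assume that each $V_{i+1}$ is obtained from $V_i$ by adding one or two points, each of which minimizes $V_i$. Let $K=\max\{2,k_0\}$. Then for all $i\ge0$ and $a\le y\le b\le a+1$,
\[ e(V_i;a,y,b)\le K(b-a). \]
\end{lem}

\begin{proof}
We may assume $a<y<b$. We have $e(V;a,y,b)=-\int_{(a,b)}\Gamma(y,x)\dd V''(x)$, where the Green function $\Gamma$ of the interval satisfies $0\le\Gamma(y,x)\le\min\{x-a,b-x\}$. Hence a point with a representative $x\in(a,b)$ contributes at most $\min\{x-a,b-x\}$ to $e$, and any other point contributes at most $0$. This proves the case $i=0$.

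Assume the claim for $V_i$. Let $a'$ be the largest new point in $(a,y]$, or $a$ if there is none. Let $b'$ be the smallest new point in $(y,b)$, or $b$ if there is none. Then
\[ e(V_{i+1};a,y,b)\le e(V_i;a,y,b)+2(a'-a)+2(b-b'). \]
The new points minimize $V_i$, so at both $a'$ and $b'$ the graph of $V_i$ lies on or below its chord over $[a,b]$. The chord over $[a',b']$ therefore lies on or below that chord, and
\[ e(V_i;a,y,b)\le e(V_i;a',y,b')\le K(b'-a'). \]
Since $K\ge2$, the claim for $V_{i+1}$ follows.
\end{proof}

\subsection{Separation and the minimum of the potential}

For the rest of Section \ref{approach} let $d\ge2$. We fix $r_M\in(0,1)$ so small that balls of radius $r\le10r_M$, dilated by $1/r$, are close to the Euclidean unit ball in the smooth topology. The Harnack inequality, the mean value inequality for subsolutions and the interior gradient estimates \cite{GT} then hold on such balls with uniform constants.

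Let $G_B$ denote the Dirichlet Green function of such a ball $B=B(y,r)$, as well as the corresponding integral operator. Let $\Gamma_r(a)=a^{2-d}$ if $d\ge3$, and $\Gamma_r(a)=\log(4r/a)$ if $d=2$. We use the standard estimates
\begin{equation}\label{green}
\begin{gathered}
G_B(x,x')\le C\Gamma_r(\rho(x,x')),\qquad G_B1\le Cr\,\dist(\cdot,\partial B),\\
G_B(y,x)\ge c\Gamma_r(\rho(y,x))\quad\textrm{for }x\in B(y,r/2).
\end{gathered}
\end{equation}
For $0<\tau\le2$, we also have
\begin{equation}\label{heat}
P_\tau(x,y)\le C\tau^{-d/2}e^{-c\rho(x,y)^2/\tau},\qquad P_\tau(x,y)\ge c\tau^{-d/2}\ \textrm{ if }\rho(x,y)\le\sqrt\tau.
\end{equation}

Fix a greedy sequence and an integer $N>n_0$ so large that $N^{-1/d}\le r_M$. Set
\[ s=N^{-1/d},\qquad t=s^2,\qquad A=Ns^2=s^{2-d}, \]
and for $n_0\le n\le N$ set
\[ m_n=\min_MU_n,\qquad w_n=U_n-m_n\ge0,\qquad u_n=P_tU_n. \]

\begin{lem}\label{separation}
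There is a constant $0<\eta<1/4$ such that for all $n_0<j\le N$, we have $\rho(x_i,x_j)\ge2\eta s$ for $i<j$, and $w_{j-1}\le CA$ on $B_j:=B(x_j,\eta s)$.
\end{lem}

\begin{proof}
Let $B=B(x_j,s)$. The function $h=w_{j-1}+(j-1)G_B1$ is nonnegative in $B$ and satisfies $-\Delta h=\mu_{j-1}$ there, so $h\ge G_B\mu_{j-1}$. Since $w_{j-1}(x_j)=0$, we have $h(x_j)\le CNs^2=CA$. The lower bound in \eqref{green} now gives the separation. Thus $h$ is harmonic in $B(x_j,2\eta s)$, and the Harnack inequality gives $w_{j-1}\le h\le CA$ on $B_j$.
\end{proof}

Consequently,
\begin{equation}\label{crude}
\mu_N(B(y,r))\le C(r/s)^d\quad\textrm{for }r\ge s,\qquad|\Delta u_n|=|n-P_t\mu_n|\le CN.
\end{equation}
Also, $U_n-u_n=\int_0^t(P_\tau\mu_n-n)\dd\tau\ge-A$ and $u_n\ge m_n$. Hence the new point almost minimizes the smoothed potential:
\begin{equation}\label{almostmin}
u_n(x_{n+1})\le\min_Mu_n+A.
\end{equation}

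The next proof is the suffix averaging argument of Shamir and Zhang \cite{SZ}, adapted to our setting.

\begin{lem}\label{minimum}
For $n_0\le n\le N$, we have $-m_n\le CA\log^2N$.
\end{lem}

\begin{proof}
Recall that $G\ge G_t-t$, that $G_t$ is positive semidefinite, and that $G_t(x,x)\le CA\log N$. Hence any $\ell\le N$ points satisfy $\sum_{i<j}G(y_i,y_j)\ge-\ell F$ with $F=CA\log N$. For $n_0\le k\le j\le n$,
\[ m_j=U_j(x_{j+1})\ge m_k+\sum_{k<i\le j}G(x_i,x_{j+1}). \]
Let $a_k$ be the average of $m_k,\ldots,m_n$. Averaging over $j$ gives $a_k\ge m_k-F$. For $k<n$, it follows that
\[ a_{k+1}=a_k+\frac{a_k-m_k}{n-k}\ge a_k-\frac F{n-k}. \]
Thus $m_n=a_n\ge m_{n_0}-F(2+\log N)$, and $m_{n_0}\ge n_0\inf G\ge-C$.
\end{proof}

\subsection{Approximate subharmonicity}

Fix $0<\alpha\le1/2$. Let $\Omega$ be the smallest number $\Omega\ge1$ such that
\begin{equation}\label{omega}
|u_n(y)-u_n(z)|\le\omega(\rho(y,z)),\qquad\omega(r):=\Omega A(r/s)^\alpha,
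\end{equation}
for all $n_0\le n\le N$ and $y,z\in M$. Theorem \ref{holder} amounts to a bound for $\Omega$ that is independent of $N$. In this subsection we treat $\Omega$ as a parameter, and no constant depends on it.

First, \eqref{omega} limits the number of points that can enter a ball in a short time. For $n_0\le k\le n\le N$ and $s\le r\le r_M$,
\begin{equation}\label{count}
(\mu_n-\mu_k)(B(y,2r))\le C(n-k)r^d+C\omega(r)r^{d-2}.
\end{equation}
To see this, take a smooth $0\le\chi\le1$ that equals $1$ on $B(y,3r)$, is supported in $B(y,4r)$ and satisfies $|\Delta\chi|\le Cr^{-2}$. By \eqref{heat}, $P_t\chi\ge c$ on $B(y,2r)$. Furthermore,
\[ \int P_t\chi\dd(\mu_n-\mu_k)=(n-k)\int\chi-\int(u_n-u_k)\Delta\chi. \]
Subtracting from $u_n$ and $u_k$ their values at $y$ and using \eqref{omega} gives \eqref{count}.

The following lemma is the core of the paper. It says that $u_n$ is subharmonic at scale $r$, up to an error much smaller than $\omega(r)$.

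\begin{lem}\label{subharmonic}
Let $n_0\le n\le N$, $s\le r\le r_M$ and $B=B(y,r)$. Let $H$ be the harmonic function in $B$ that equals $u_n$ on $\partial B$. For every measurable $\sigma:B\to[0,r^{-d}]$ and every $0<\theta<1$,
\[ \int_B\sigma\,(u_n-H)\le C\theta\,\omega(r)+\frac{CA\Lambda^3}{\theta},\qquad\textrm{where }\Lambda=\log(4r/s). \]
\end{lem}

\begin{proof}
\emph{Step 1: the test functions.} For $n_0\le j\le n$, let $g_j$ solve
\[ (-\Delta+q_j)g_j=\sigma\ \textrm{ in }B,\qquad g_j=0\ \textrm{ on }\partial B,\qquad q_j=s^{-2}\sum_{j<i\le n}\mathbf 1_{B_i}, \]
and extend $g_j$ and $\sigma$ by zero to $M$. Thus, going backwards in time, we place an absorbing ball around each point of the sequence. We have $g_j\in C^1(\overline B)$, and by the maximum principle
\[ 0\le g_{j-1}\le g_j\le g:=g_n=G_B\sigma\le Cr^{2-d}. \]
The difference $\psi_j=g_j-g_{j-1}\ge0$ satisfies
\begin{equation}\label{psi}
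(-\Delta+q_j)\psi_j=\phi_j:=s^{-2}\mathbf 1_{B_j}g_{j-1}\qquad\textrm{in }B.
\end{equation}
Both $g_j$ and $\psi_j$ have nonpositive outer normal derivative on $\partial B$. Hence
\begin{equation}\label{subsol}
-\Delta g_j\le\sigma\qquad\textrm{and}\qquad-\Delta\psi_j\le\phi_j
\end{equation}
as measures on all of $M$. Define
\[ I_j=\int g_j\dd\mu_j-j\int g_j,\qquad E_j=\int\sigma g_j,\qquad\gamma_j=\frac1{\Vol(B_j)}\int_{B_j}g_{j-1}. \]
We shall estimate $I_n$. Note that $I_{n_0}\le Cr^{2-d}\le CA$.

\emph{Step 2: one point at a time.} For $n_0<j\le n$,
\begin{equation}\label{increment}
I_j-I_{j-1}=\left(\int\psi_j\dd\mu_{j-1}-(j-1)\int\psi_j\right)+g_j(x_j)-\int g_j.
\end{equation}
By Green's representation formula, the expression in parentheses is the integral of $U_{j-1}$ against the measure $-\Delta\psi_j$. This measure has total mass zero, so $U_{j-1}$ may be replaced by $w_{j-1}\ge0$. By \eqref{subsol} and Lemma \ref{separation}, the expression is therefore at most
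\[ \int w_{j-1}\phi_j\le CAs^{d-2}\gamma_j=C\gamma_j. \]
This is the step that uses the minimality of $x_j$.

Next, $\psi_j\le G_B\phi_j$ by \eqref{psi}, and $G_B\mathbf 1_{B_j}\le Cs^2\Lambda$ by \eqref{green}. By the symmetry of $G_B$, we get $\int_{B_j}\psi_j\le C\Lambda\int_{B_j}g_{j-1}$. The mean value inequality for the subsolution $g_j$ then gives
\[ g_j(x_j)\le\frac C{\Vol(B_j)}\int_{B_j}g_j+Cs^2r^{-d}\le C\Lambda\gamma_j+Cs^2r^{-d}. \]
On the other hand, testing \eqref{psi} against $g_j$ shows that
\[ E_j-E_{j-1}=\int g_j\phi_j\ge s^{-2}\int_{B_j}g_{j-1}^2\ge\frac{c\gamma_j^2}A. \]
Hence $C\Lambda\gamma_j\le k_j(E_j-E_{j-1})+C'A\Lambda^2/k_j$ for any number $k_j>0$.

Let $J$ be the set of $j\in(n_0,n]$ for which $B_j$ meets $B$. If $j\notin J$, then $\psi_j=0$ and $g_j(x_j)=0$. Since $\sigma\le r^{-d}$, we also have $\int g_j\ge r^dE_j$. Altogether, \eqref{increment} yields
\begin{equation}\label{onestep}
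I_j-I_{j-1}\le k_j(E_j-E_{j-1})-r^dE_j+C\,\mathbf 1_{\{j\in J\}}\left(\frac{A\Lambda^2}{k_j}+s^2r^{-d}\right).
\end{equation}

\emph{Step 3: summation.} Choose
\[ k_j=\kappa+r^d(n-j),\qquad\kappa=\theta\,\omega(r)r^{d-2}. \]
Note that $\kappa/\theta\ge As^{d-2}=1$. Summation by parts gives
\[ \sum_{n_0<j\le n}\left(k_j(E_j-E_{j-1})-r^dE_j\right)\le\kappa E_n\le C\theta\,\omega(r). \]
The points $x_j$, $j\in J$, lie in $B(y,2r)$. By \eqref{crude}, $|J|s^2r^{-d}\le CA$. By \eqref{count}, at most $C2^i\kappa+C\kappa/\theta$ indices $j\in J$ satisfy $2^i\kappa\le k_j<2^{i+1}\kappa$. Since $k_j/\kappa\le1+(r/s)^d/\theta$, only $C(\Lambda+\log(1/\theta))$ values of $i\ge0$ occur. Thus $\sum_{j\in J}1/k_j\le C\Lambda/\theta$, and summing \eqref{onestep} gives
\begin{equation}\label{In}
I_n\le C\theta\,\omega(r)+CA\Lambda^3/\theta.
\end{equation}

\emph{Step 4: smoothing.} We have
\[ \int_B\sigma\,(u_n-H)=\int g\,(-\Delta u_n)=I_n+\int(P_tg-g)\dd\mu_n. \]
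On $M$ we have $\Delta g=\beta-\sigma$, where $\beta$ is a nonnegative measure on $\partial B$. Its surface density is at most $Cr^{1-d}$ by \eqref{green}. So \eqref{heat} gives
\[ (P_tg-g)(x)\le\int_0^tP_\tau\beta(x)\dd\tau\le Cr^{1-d}s\,e^{-c\,\dist(x,\partial B)^2/s^2}. \]
By \eqref{crude}, for each $k\ge1$ at most $Ck^d(r/s)^{d-1}$ of the points lie within distance $ks$ of $\partial B$. Hence $\int(P_tg-g)\dd\mu_n\le Cs^{2-d}=CA$. Together with \eqref{In}, this proves the lemma.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Circle and interval}

\begin{lem}\label{slopes}
Let $V$ be one of the potentials in Lemma \ref{convex}, and let $N\ge2$ be the number of its points. Then $\|V'\|_\infty\le C\log N$ and $\|V'\|_p\le C_p\sqrt{\log N}$ for $1\le p<\infty$. The constants depend only on $K$ and $p$.
\end{lem}

\begin{proof}
Let $S(I)$ be the average of $f=V'$ over an interval $I$. Let $I\subseteq I'$ be intervals with $|I'|\le1$. If they have the same left endpoint and $|I'|\le2|I|$, then Lemma \ref{convex} gives $S(I)\le S(I')+2K$. Iterating, and arguing symmetrically for right endpoints, we get
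\begin{equation}\label{onesided}
\begin{aligned}
S(I)&\le S(I')+2K\lceil\log_2(|I'|/|I|)\rceil&&\textrm{if the left endpoints agree},\\
S(I)&\ge S(I')-2K\lceil\log_2(|I'|/|I|)\rceil&&\textrm{if the right endpoints agree}.
\end{aligned}
\end{equation}
Fix $j\ge1$ and let $a_i=S([i2^{-j},(i+1)2^{-j}])$. This sequence has period $2^j$. Since $S(I')=0$ when $|I'|=1$, we have $|a_i|\le2Kj$. Taking $I'=[i2^{-j},(i+m+1)2^{-j}]$ in both parts of \eqref{onesided} gives
\begin{equation}\label{descent}
a_i-a_{i+m}\le8K\log_2(m+1),\qquad0\le m<2^j.
\end{equation}

We claim that large upward jumps of $(a_i)$ are rare. Suppose that exactly $q\ge1$ indices $i$ in a period satisfy $a_{i+1}-a_i>\lambda>0$. Let $\ell_1,\ldots,\ell_q$ be the cyclic gaps between these indices, so that $\sum\ell_k=2^j$. Over a period the total change of $a_i$ is zero. By \eqref{descent} and concavity,
\[ q\lambda\le8K\sum_{k=1}^q\log_2\ell_k\le8Kq\log_2(2^j/q). \]
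Hence $q2^{-j}\le2^{-\lambda/(8K)}$. Since also $a_{i+1}-a_i\ge-8K$, we conclude that
\begin{equation}\label{jumps}
2^{-j}\sum_{0\le i<2^j}|a_{i+1}-a_i|^p\le C_p.
\end{equation}

Let $f_j$ be the step function with values $a_i$, and let $f_0=0$. Then $(f_j)$ is a dyadic martingale, and $\|f_j-f_{j-1}\|_p\le C_p$ by \eqref{jumps}. For $p\ge2$, Burkholder's square function inequality \cite{BU} and Minkowski's inequality give $\|f_j\|_p\le C_p\sqrt j$.

Finally, take $j=\lceil\log_2N\rceil$. Since $f(x)-Nx$ is nonincreasing, on the $i$th dyadic interval we have $a_{i+1}-2\le f\le a_{i-1}+2$. Thus $\|f\|_\infty\le2Kj+2$, and $\|f-f_j\|_p\le C_p$ by \eqref{jumps}. The case $p<2$ follows from the case $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
We may assume $N\ge n_0$, so Lemma \ref{slopes} applies to $U_N$. Since $D_N(x)=U_N'(0-)-U_N'(x+)$, we get $\|D_N\|_\infty\le C\log N$. The monotone coupling on $[0,1]$ shows that $W_\infty(\nu_N,\Vol)\le\|D_N\|_\infty/N$. For Lipschitz $f$ we have $\int f\dd(\nu_N-\Vol)=N^{-1}\int f'U_N'$. Hence Lemma \ref{ledoux} gives $W_p(\nu_N,\Vol)\le p\|U_N'\|_p/N$ for $1<p<\infty$. The case $p=1$ follows by monotonicity.
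\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
Expanding the square shows that, as a function of $y=x_{n+1}$, the quantity $\frac12\|D_{n+1}\|_2^2$ differs by a constant from
\[ F_n(y)=\int_y^1D_n(x)\dd x+\frac{y^2-y}2. \]
Let $V_n$ be the potential on $\mathbb R/\mathbb Z$ of the $2n+2$ points $0,\frac12,\pm\frac{x_1}2,\ldots,\pm\frac{x_n}2$, counted with multiplicity. It is even, and for almost every $y\in[0,1]$,
\[ V_n'(y/2)=(n+1)y-\tfrac12-\#\{j\le n:x_j\le y\}=y-\tfrac12-D_n(y)=F_n'(y). \]
So for $n\ge n_0$, both points $\pm x_{n+1}/2$ minimize $V_n$. Lemma \ref{slopes} therefore applies to $V_N$ with $k_0=2n_0+2$, and the last display converts it into the claim.
\end{proof}

\subsection{Regularity of the potential}

\begin{proof}[Proof of Theorem \ref{holder}]
For a function $f$ on $\mathbb R^d$, let $\mathcal M_af(x)$ be its average over $B(x,a)$. If $f$ is continuous and $\Delta f\ge-\varepsilon$, then
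\begin{equation}\label{mean}
\mathcal M_af(x)\ge f(x)-\varepsilon a^2.
\end{equation}
Let $\mathcal H$ be the class of functions on $\mathbb R^d$ with $f(0)=0$ and $|f(x)-f(x')|\le|x-x'|^\alpha$. There are constants $C_1,C_2$, depending only on $d$, such that every subharmonic $f\in\mathcal H$ satisfies
\begin{equation}\label{elementary}
\Delta f(B(0,R/2))\le C_1R^{\alpha-2}|B(0,R)|,\qquad\mathcal M_af(0)\ge f(\xi)-C_2a^{-1/2}
\end{equation}
for all $R>0$, $a\ge1$, $|\xi|=1$ and $\alpha\le1/2$. The first bound follows by testing against a cutoff. The second follows from $\mathcal M_af(\xi)\ge f(\xi)$ by comparing the two balls.

We choose the following parameters, in this order and depending only on $d$:
\begin{gather*}
K\ge2\ \textrm{ with }K^2>2^{d+4}C_1,\qquad\delta=\frac1{4K^d},\qquad a\ge1\ \textrm{ with }C_2a^{-1/2}\le\frac\delta3,\\
\varepsilon=\frac\delta{3a^2},\qquad b=\frac1{2\sqrt\varepsilon},\qquad R=Kb,\qquad0<\alpha_0\le\frac12\ \textrm{ with }R^{\alpha_0}\le1+\frac\delta3.
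\end{gather*}
Note that $R\ge2b\ge a$. Fix $0<\alpha\le\alpha_0$.

We claim that the number $\Omega$ in \eqref{omega} is bounded, uniformly over $N$ and over all greedy sequences with $n_0$ initial points. For bounded $N$, this and the theorem are clear because $G_t$ is smooth. Suppose then that $\Omega\to\infty$ along a sequence of examples with $N\to\infty$. In each example, choose $n,y,z$ such that
\[ u_n(y)-u_n(z)=\omega(r),\qquad r=\rho(y,z)>0. \]
This is possible because $u_n$ is smooth and $\alpha<1$. After passing to a subsequence, one of three cases occurs.

\emph{Case 1: $r/s$ is bounded.} Consider $(u_n-u_n(z))/(\Omega A)$ in normal coordinates at $z$, dilated by $1/s$. These functions are uniformly H\"older continuous, and by \eqref{crude} their Laplacians are $O(1/\Omega)$. A subsequence converges in $C^1_{\mathrm{loc}}$ to a harmonic function in $\mathcal H$, which must be zero by Liouville's theorem. But the value at $y$ is $(r/s)^\alpha$, so the gradient has size at least $(r/s)^{\alpha-1}$ somewhere between $z$ and $y$. This is a contradiction.

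\emph{Case 2: $r$ is bounded away from zero.} The nonnegative functions $(u_n-m_n)s^\alpha/(\Omega A)$ are uniformly H\"older continuous on $M$. By Lemma \ref{minimum}, their integrals are at most $Cs^\alpha\log^2N\to0$. So they tend to zero uniformly, although their values at $y$ and $z$ differ by $r^\alpha$. This is again a contradiction.

\emph{Case 3: $r\to0$ and $r/s\to\infty$.} We work in normal coordinates at $z$, dilated by $1/r$. The dilated metrics converge smoothly on compact sets to the Euclidean metric. Let
\[ v_k=\frac{u_k-u_k(z)}{\omega(r)}\quad(n_0\le k\le N),\qquad T=\frac{\omega(r)}{r^2}\to\infty. \]
However $k$ is chosen in each example, a subsequence of $v_k$ converges locally uniformly to a member of $\mathcal H$.

Every such limit is subharmonic. Indeed, apply Lemma \ref{subharmonic} to a ball of radius comparable to $r$ and divide by $\omega(r)$. The second error term tends to zero, because $\omega(r)/A\ge(r/s)^\alpha$, and $\theta$ is arbitrary. Thus on every ball, the limit lies below the harmonic function with the same boundary values.

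For $k\le k'$, in the dilated metric we have
\begin{equation}\label{earlier}
\Delta(v_k-v_{k'})=\frac{P_t(\mu_{k'}-\mu_k)-(k'-k)}T\ge-\frac{k'-k}T.
\end{equation}
Let $n'=\max\{n_0,n-\lceil\varepsilon T\rceil\}$, and pass to a subsequence with $v_n\to v$ and $v_{n'}\to v'$. By the choice of $y$, we have $v(\xi)=1$ for some unit vector $\xi$.

Let $f$ be any subsequential limit of $v_k$ with $n'\le k\le n$. By \eqref{earlier}, $\Delta(f-v)\ge-\varepsilon$. Subharmonicity, \eqref{mean} and \eqref{elementary} give
\[ \mathcal M_Rf(0)\ge\mathcal M_af(0)\ge\mathcal M_av(0)-\varepsilon a^2\ge1-\frac{2\delta}3. \]
Thus $f$ is close to its largest possible value on most of $B(0,R)$:
\begin{equation}\label{plateau}
R^\alpha-f\ge0\ \textrm{ on }B(0,R),\qquad\mathcal M_R(R^\alpha-f)(0)\le\delta.
\end{equation}

Suppose $n'=n_0$ along a subsequence. On bounded sets, the total variation of $\Delta v_{n_0}$ is $O(r^{2-d}/\omega(r))$, which tends to zero because $r^{2-d}\le A$. Then $v'$ is a harmonic function in $\mathcal H$, so $v'=0$, contradicting \eqref{plateau}. We may therefore assume $(n-n')/T\to\varepsilon$. By \eqref{earlier},
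\[ \mu:=\Delta v'-\Delta v+\varepsilon \]
is then the limit of the nonnegative measures with densities $P_t(\mu_n-\mu_{n'})/T$.

We next locate the support of $\mu$. Let $x^*\in\operatorname{supp}\mu\cap B(0,R/2)$. Along a subsequence, there are indices $n'\le k<n$ with $x_{k+1}\to x^*$ in the dilated coordinates. For otherwise, \eqref{heat} and \eqref{crude} would bound these densities near $x^*$ by
\[ C\frac NTe^{-c(r/s)^2}\le C(r/s)^2e^{-c(r/s)^2}\to0. \]
Let $f$ be a limit of the corresponding functions $v_k$. By \eqref{almostmin}, $f(x^*)\le f(0)=0$. Since $B(x^*,b)\subseteq B(0,R)$, formula \eqref{plateau} gives
\[ \mathcal M_bf(x^*)\ge R^\alpha-K^d\delta\ge\frac34. \]
By \eqref{earlier} we have $\Delta(v'-f)\ge-\varepsilon$, so \eqref{mean} yields
\[ R^\alpha-v'(x^*)\ge\mathcal M_bv'(x^*)-v'(x^*)\ge\mathcal M_bf(x^*)-f(x^*)-\varepsilon b^2\ge\frac12. \]

Now \eqref{plateau} for $v'$ and Markov's inequality show that $\operatorname{supp}\mu\cap B(0,R/2)$ has Lebesgue measure at most $2\delta|B(0,R)|\le2^{-d-1}|B(0,R)|$. Off the support of $\mu$, we have $\Delta v=\Delta v'+\varepsilon\ge\varepsilon$, while $\Delta v\ge0$ everywhere. Therefore
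\[ \varepsilon2^{-d-1}|B(0,R)|\le\Delta v(B(0,R/2))\le2C_1R^{-2}|B(0,R)| \]
by \eqref{elementary}. Since $\varepsilon R^2=K^2/4$, this contradicts the choice of $K$.

Thus $\Omega\le C_\alpha$, which is the H\"older estimate. In particular, $u_N$ oscillates by at most $CA$ on each ball of radius $s$. As $|\Delta u_N|\le CN$, the interior gradient estimate gives $\|\nabla u_N\|_\infty\le C(A/s+Ns)=2CN^{1-1/d}$.
\end{proof}

\subsection{Transport on compact Riemannian manifolds}

\begin{proof}[Proof of Theorem \ref{manifold}]
It suffices to treat large $N$. The separation is part of Lemma \ref{separation}. Since $P_t\nu_N-1=-\Delta u_N/N$, Theorem \ref{holder} shows that for every Lipschitz function $f$,
\begin{equation}\label{dual}
\left|\int f\,(P_t\nu_N-1)\right|\le Cs\|\nabla f\|_1.
\end{equation}

We first bound the covering radius. Let $L$ be a large constant, and suppose that $B(y,2Ls)$ contains none of $x_1,\ldots,x_N$. By \eqref{heat} and \eqref{crude}, $P_t\nu_N\le Ce^{-cL^2}\le1/2$ on $B(y,Ls)$. Applying \eqref{dual} to $f=\max\{Ls-\rho(\cdot,y),0\}$ gives $c(Ls)^{d+1}\le Cs(Ls)^d$, which is false for large $L$. Thus for a suitable constant $L$, the balls $Q_j=B(x_j,2Ls)$, $j\le N$, cover $M$.

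Let $\tilde\nu$ be the average of the uniform probability measures on these balls. Then $W_\infty(\nu_N,\tilde\nu)\le2Ls$ and $\tilde\nu\ge c\Vol$. We compare $\tilde\nu$ with $P_t\nu_N$. Let $f$ be Lipschitz, and let $f_j$ be its average over $Q_j$. The Poincar\'e inequality on the concentric balls $2^iQ_j$ gives
\[ \int_{2^iQ_j}|f-f_j|\le C2^{i(d+1)}s\int_{2^iQ_j}|\nabla f|. \]
By \eqref{heat}, it follows that
\[ |P_tf(x_j)-f_j|\le Cs^{1-d}\sum_{i\ge0}2^{i(d+1)}e^{-c4^i}\int_{2^iQ_j}|\nabla f|. \]
By \eqref{crude}, each point of $M$ lies in at most $C2^{id}$ of the balls $2^iQ_j$, $j\le N$. Averaging over $j$ and using $Ns^d=1$, we obtain
\[ \left|\int f\,P_t\nu_N-\int f\dd\tilde\nu\right|\le Cs\|\nabla f\|_1. \]
Together with \eqref{dual}, this gives $\|\tilde\nu-\Vol\|_{\dot H_{-1}^\infty}\le Cs$. Lemma \ref{ledoux} now shows that $W_\infty(\tilde\nu,\Vol)\le Cs$, and the triangle inequality completes the proof.
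\end{proof}

\end{document}
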